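\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\bBox}{\bar{\Box}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}

\title[Gaps in the path of $\mu$-cscK metrics]{Gaps in the continuity path of $\mu$-cscK metrics on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\mu$-cscK equation on a Fano manifold depends on a parameter $\lambda$.
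It is the K\"ahler--Ricci soliton equation at $\lambda=1$ and tends to the extremal equation as $\lambda\to-\infty$.
Inoue proposed it as a continuity path between these two canonical metrics.
We show that the path can break even when both of its ends exist, and that it can break anywhere.
Given a compact set $K\subset(-\infty,1)$ and a neighbourhood $U$ of $K$, we construct a Fano manifold with a K\"ahler--Ricci soliton and an anticanonical extremal metric on which the equation is solvable for every $\lambda\le 1$ outside $U$ and for no $\lambda\in K$.

The proof has two parts.
The first reduces existence, on a class of fibre bundles over products of projective spaces, to the sign of one derivative of an equivariant intersection number.
The second prescribes this sign by perturbing the Duistermaat--Heckman measure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the Futaki invariant of a Fano manifold $X$ does not vanish, there are two classical substitutes for a K\"ahler--Einstein metric in $2\pi c_1(X)$: K\"ahler--Ricci solitons and extremal metrics.
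Inoue \cite{Ino1} placed both in a single family, the \emph{$\mu^\lambda$-cscK equation}
\begin{equation}
\label{mucscK}
s(\omega)+2\bBox\theta-|\dbar\theta|^2-\lambda\theta=\mathrm{const}.
\end{equation}
The unknowns are a K\"ahler metric $\omega$ and a real holomorphy potential $\theta$.
The solutions for $\lambda=1$ are the K\"ahler--Ricci solitons, and extremal metrics appear in the limit $\lambda\to-\infty$.

He proposed to regard $\lambda$ as a continuity path joining the two.
The first question about such a path is whether it exists whenever its two ends do.
The aim of this article is to answer this question in the negative.

There are two main theorems.
Theorem A says that gaps in the path occur in arbitrarily prescribed positions.
Theorem B is the existence criterion from which it is deduced.

\subsection{Background and main ingredients}

\subsubsection{Normalizations}

Let $X$ be a Fano manifold of dimension $n$.
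All K\"ahler metrics lie in $2\pi c_1(X)$.
We write $s(\omega)=\mathrm{tr}_\omega\Ric(\omega)$ and $\bBox=-\mathrm{tr}_\omega\ddbar$, and we let $h$ be a Ricci potential, so that $\Ric(\omega)-\omega=\ddbar h$.

Let $T$ be an algebraic torus acting on $X$, and $\mathfrak t$ the Lie algebra of its maximal compact subgroup.
A metric is called $T$-invariant if this subgroup preserves it.
We always use the canonical linearization of $-K_X$.
The \emph{Duistermaat--Heckman measure} $\nu_T$ is the probability measure on $\mathfrak t^\vee$ obtained as the limit distribution of $\chi/k$, where $\chi$ runs over the weights of $H^0(X,-kK_X)$.
We scale and normalize the moment map $\mu\colon X\to\mathfrak t^\vee$ so that $\mu_*\omega^n$ is proportional to $\nu_T$.
The holomorphy potentials $\theta_\xi=\langle\mu,\xi\rangle$, $\xi\in\mathfrak t$, then satisfy
\begin{equation}
\label{eigen}
\bBox\theta_\xi-(\dbar\theta_\xi,\dbar h)=\theta_\xi .
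\end{equation}

\subsubsection{The continuity path}

Define $\Lambda(X)\subset[-\infty,1]$ as follows.
A real number $\lambda\le1$ belongs to $\Lambda(X)$ if \eqref{mucscK} has a solution, with any potential $\theta$.
The point $-\infty$ belongs to $\Lambda(X)$ if $2\pi c_1(X)$ contains an extremal metric.

Inoue \cite{Ino1} proved that an extremal metric deforms to $\mu^\lambda$-cscK metrics for all $\lambda\ll0$.
He also proved an openness theorem in $\lambda$, and he constructed the whole path on the blow-up of $\PP^2$ at a point.
One end of the path may be missing: Hwang, Sato and Yotsutani \cite{HSY} found toric Fano manifolds with no anticanonical extremal metric.
For a different parameter, the Reeb field of an extremal Sasaki metric, disconnected existence sets were found in \cite{BHLT}.
To our knowledge, no K\"ahler class was known for which the set of $\lambda\le0$ admitting a $\mu^\lambda$-cscK metric is disconnected.

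\subsubsection{The weight attached to $\lambda$}
\label{sec:weight}

We use the coordinate
\[ u=\frac{1-\lambda}{2-\lambda}\in[0,1] \]
on $[-\infty,1]$.
The soliton sits at $u=0$ and the extremal metric at $u=1$.

Let $\mathfrak a$ be a real vector space, and $\nu$ a compactly supported probability measure on $\mathfrak a^\vee$ which is not carried by an affine hyperplane.
Put $\psi(\xi)=\log\int e^{\langle x,\xi\rangle}d\nu$.
The tilted measure $\nu_\xi=e^{\langle x,\xi\rangle-\psi(\xi)}\nu$ has mean $\psi'(\xi)$ and covariance $\psi''(\xi)$.
For $u\in[0,1]$ and $\eta\in\mathfrak a$ we put
\begin{equation}
\label{weight}
\begin{gathered}
\xi=(1-u)\eta,\qquad m=\psi'(\xi),\qquad v(x)=e^{\langle x,\xi\rangle-\psi(\xi)},\\
g_{u,\eta}(x)=v(x)\big(1+u\langle x-m,\eta\rangle\big).
\end{gathered}
\end{equation}
Note that $u\eta=(1-\lambda)\xi$ when $u<1$.
The signed measure $g_{u,\eta}\nu$ has total mass one and barycentre
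\begin{equation}
\label{bary}
\mathfrak b(u,\eta)=m+u\,\psi''(\xi)\eta .
\end{equation}
For $\nu=\nu_T$, this barycentre is the $\mu$-Futaki invariant of vector fields.

Put $\delta(\nu)=\langle\psi'(0),\psi''(0)^{-1}\psi'(0)\rangle^{1/2}$.
We call $\nu$ \emph{nearly centred} if it is log-concave and $\delta(\nu)<1/4$.
In this case $\mathfrak b(u,\eta)=0$ has exactly one solution $\eta(u)$ for each $u$ (Lemma \ref{unique}).
We write $g_u$ and $m(u)$ for the corresponding weight and mean.
For a measure on $\mathfrak a^\vee\times\R$, all these notions refer to its marginal on $\mathfrak a^\vee$.

\subsubsection{Key ingredient: stability as the intercept of a tangent plane}

In \cite{Ino2}, the $\mu$-Futaki invariant of a test configuration is obtained by differentiating a character built from exponential equivariant intersections.
For a special test configuration, it turns out to be the $g_u$-average of an affine function $\phi$ with respect to a Duistermaat--Heckman measure (Proposition \ref{necessary}).

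Regard $\int\phi\,d\nu_\xi$ as a function $\Phi$ of the mean $m=\psi'(\xi)$.
Since $u\psi''(\xi)\eta=-m$ at $\eta=\eta(u)$, we have
\begin{equation}
\label{intercept}
\int\phi\,g_u\,d\nu=\Phi(m)+u\,d\Phi_m\big(\psi''(\xi)\eta\big)=\Phi(m)-d\Phi_m(m),\qquad m=m(u).
\end{equation}
This identity holds for every continuous $\phi$.
Its right hand side is the height over the origin of the tangent plane to the graph of $\Phi$ at $m(u)$.
The height need not be monotone in $u$ if the graph has an inflection along the curve $m(u)$.
We shall create such an inflection on a manifold which is on the verge of instability.

\subsubsection{The manifolds}
\label{sec:manifolds}

Let $[y_+:y_-:z]$, $z\in\mathbb C^5$, be coordinates on $\PP^6$.
Let $Y$ be the blow-up of the quadric $\{y_+y_-=z\cdot z\}$ along the subquadric $\{y_+=y_-=0\}$, with exceptional divisor $E$.
This is one of Delcroix's K-unstable Fano manifolds with vanishing Futaki invariant \cite{Del2}.
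The torus $Z=\mathbb G_m^3$ acts on
\[ F=Y\times\PP^1\times\PP^1 . \]
Its first factor has weights $\pm1$ on $y_\pm$, and the other two rotate the projective lines.
We write $x=(x_0,x_1,x_2)$ for a point of $\mathfrak z^\vee=\R^3$ and put
\begin{gather*}
\Pi=[-5,5]\times[-1,1]^2,\\
D=\{(x,c)\in\Pi\times\R \mid 0\le c\le\min(4,5-|x_0|)\}.
\end{gather*}
For a positive continuous function $w$ on $\Pi$, let $\nu[w]$ be the probability measure on $D$ proportional to $w(x)c^3\,dx\,dc$.

A \emph{Fano list} is a finite list $\bp=((d_j,p_j))_j$ of integers $d_j\ge1$ and vectors $p_j\in\mathbb Z^3$ such that $d_j+1+\langle p_j,x\rangle>0$ on $\Pi$ for all $j$.
Let $\mathcal P$ be the principal $Z$-bundle over $B=\prod_j\PP^{d_j}$ whose line bundle associated with a character $\chi$ has multidegree $(\langle p_j,\chi\rangle)_j$.
We put
\[ X_\bp=\mathcal P\times^ZF,\qquad w_\bp(x)=\prod_j\Big(1+\frac{\langle p_j,x\rangle}{d_j+1}\Big)^{d_j}. \]
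These are semisimple principal fibrations in the sense of Apostolov, Jubert and Lahdili \cite{AJL}, who use them to turn polynomial weights into geometry.
Approximating an exponential weight in this way is also a known device; see for instance \cite{HI}.
The dependence of stability on the weight was studied by Delcroix \cite{Del3}.

\subsection{Main results}

\subsubsection{Gaps in prescribed positions}

\begin{thmA}
Let $K\subset U\subset(-\infty,1)$, with $K$ compact and $U$ open.
Then there is a Fano manifold $X$ such that
\[ [-\infty,1]\setminus U\ \subset\ \Lambda(X)\ \subset\ [-\infty,1]\setminus K . \]
In particular, $2\pi c_1(X)$ contains a K\"ahler--Ricci soliton and an extremal metric, but for $\lambda\in K$ it contains no $\mu^\lambda$-cscK metric with respect to any vector field.
\end{thmA}

Taking $K$ finite and $U$ small gives the following.

\begin{cor}
There is a Fano manifold which has a K\"ahler--Ricci soliton and an extremal metric in $2\pi c_1$, but no $\mu^0$-cscK metric in this class.
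Moreover, the number of connected components of $\Lambda(X)\cap(-\infty,0]$ is unbounded among Fano manifolds carrying both of the former metrics.
\end{cor}

The manifolds are products of manifolds $X_\bp$.
The lists $\bp$ come from an approximation argument, and we do not obtain an explicit bound on the dimension.

\subsubsection{The existence criterion}

\begin{thmB}
Let $\bp$ be a Fano list.
Then $X_\bp$ is a Fano manifold.
Suppose that $\nu[w_\bp]$ is nearly centred, and put
\[ \beta(u)=\int_D(c-3)\,g_u(x)\,d\nu[w_\bp]. \]
Let $u\in[0,1]$ correspond to $\lambda\in[-\infty,1]$.
\begin{enumerate}
\item If $g_u>0$ on $\Pi$ and $\beta(u)>0$, then $\lambda\in\Lambda(X_\bp)$.
\item If $u<1$ and $\beta(u)<0$, then $\lambda\notin\Lambda(X_\bp\times X')$ for every Fano manifold $X'$, a point being allowed.
\end{enumerate}
\end{thmB}

Part (1) rests on existence theorems for weighted solitons and weighted cscK metrics, which we state in section \ref{sec:existence}.
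Part (2) rests on the $\mu$K-semistability of $\mu$-cscK manifolds \cite{Lah, Ino2}.

\section{Preliminaries on the continuity path}

\subsection{The vector field along the path}

The potential $\theta$ in \eqref{mucscK} is an unknown, so a non-existence proof has to control all candidates for it.
The following lemma does so with a constant independent of the dimension.

\begin{lem}
\label{unique}
Let $\nu$ be nearly centred, and write $\|\eta\|_\xi^2=\psi''(\xi)(\eta,\eta)$.
For each $u\in[0,1]$, the equation $\mathfrak b(u,\eta)=0$ has a unique solution $\eta(u)$.
It satisfies $\|\eta(u)\|_0\le2\delta(\nu)$, and $\partial_\eta\mathfrak b$ is positive definite there.
\end{lem}

\begin{proof}
A centred real random variable $S$ with a log-concave density satisfies $|\mathbb ES^3|\le2(\mathbb ES^2)^{3/2}$, by Bubeck and Eldan \cite{BE}.
As they observed, this means that
\begin{equation}
\label{selfconc}
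|\psi'''(\xi)(\zeta_1,\zeta_2,\zeta_3)|\le2\|\zeta_1\|_\xi\|\zeta_2\|_\xi\|\zeta_3\|_\xi .
\end{equation}
Indeed, the marginals of $\nu_\xi$ are log-concave, and a symmetric trilinear form on a Euclidean space has the same norm as its cubic form.

Fix $\eta\ne0$ and put $\varphi(t)=\psi(t\eta)$ and $R=\|\eta\|_0$.
By \eqref{selfconc}, the function $(\varphi'')^{-1/2}$ is $1$-Lipschitz.
Hence for $t\ge0$
\begin{equation}
\label{compare}
\frac R{1+tR}\le\varphi''(t)^{1/2},\qquad\text{and}\qquad \varphi''(t)^{1/2}\le\frac R{1-tR}\ \text{ if } tR<1 .
\end{equation}
Suppose $\mathfrak b(u,\eta)=0$.
Put $\rho=(1-u)R=\|\xi\|_0$ and $\delta=\delta(\nu)$.
Pairing with $\eta$, and using $\varphi'(0)\ge-\delta R$ and \eqref{compare}, we get
\[ 0=\varphi'(1-u)+u\varphi''(1-u)\ge-\delta R+\frac{(1-u)R^2}{1+\rho}+\frac{uR^2}{(1+\rho)^2}. \]
Thus $\rho/(1+\rho)\le\delta$ and $R/(1+\rho)^2\le\delta$.
The first inequality gives $\rho<1/3$, and the second then gives $R\le2\delta$.

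All zeros therefore lie in the convex set $\{\eta\mid\|(1-u)\eta\|_0<1/3\}$.
On this set $\|\xi\|_\xi<1/2$ by \eqref{compare}, so \eqref{selfconc} yields
\[ \partial_\eta\mathfrak b=\psi''(\xi)+u\,\psi'''(\xi)(\xi,\cdot,\cdot)\ge(1-2\|\xi\|_\xi)\,\psi''(\xi)>0 . \]
So $\mathfrak b(u,\cdot)$ is injective on it, which proves uniqueness.

The set of $u$ for which a zero exists is open by the implicit function theorem and closed by the bound on $R$.
It contains $u=1$, where the equation is $\psi'(0)+\psi''(0)\eta=0$.
\end{proof}

The bound and the uniqueness give continuity in the measure.
Suppose that $w_i\to w$ uniformly on $\Pi$, that all these functions are positive and log-concave, and that $\nu[w]$ is nearly centred.
Then so is $\nu[w_i]$ for large $i$.
If $u_i\to u$, every limit point of the bounded sequence $\eta_i(u_i)$ solves the equation for $(\nu[w],u)$, and hence equals $\eta(u)$.
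It follows that
\begin{equation}
\label{continuity}
g_u(x)\text{ for }\nu[w_i]\text{ converges to }g_u(x)\text{ for }\nu[w],\text{ uniformly on }[0,1]\times\Pi .
\end{equation}

\subsection{The obstruction}

In the rest of this section, $X$ is a Fano manifold, $T$ is a maximal torus of $\Aut^0(X)$, and the notation \eqref{weight} refers to $\nu_T$.

\subsubsection{The equation in terms of the Ricci potential}

Fix $(u,\eta)$ and a $T$-invariant metric $\omega$.
Put $\theta=\theta_\xi$ and $f=h-\theta$.
For a function $g$ on $\mathfrak t^\vee$, put $\MA_g=g(\mu)\,\omega^n/\int_X\omega^n$.
The operator $\bBox_\theta=\bBox-(\dbar\,\cdot\,,\dbar\theta)$ on invariant functions is self-adjoint with respect to $\MA_v$.
From $s(\omega)=n-\bBox h$ and \eqref{eigen} we obtain
\[ s(\omega)+2\bBox\theta-|\dbar\theta|^2=n-\bBox_\theta f+\theta . \]
So for $u<1$, the left hand side of \eqref{mucscK} minus its $\MA_v$-average equals
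\begin{equation}
\label{S}
S_{u,\eta}(\omega)=-\bBox_\theta f+u\langle\mu-m,\eta\rangle .
\end{equation}
For $u=0$, the equation $S_{0,\eta}=0$ says that $h-\theta$ is constant, which is the soliton equation.
For $u=1$, we have $S_{1,\eta}=s(\omega)-n+\langle\mu-m,\eta\rangle$, whose vanishing makes $\omega$ extremal.

For $\zeta\in\mathfrak t$, equation \eqref{eigen} reads $\bBox_\theta\theta_\zeta=\theta_\zeta+(\dbar\theta_\zeta,\dbar f)$.
Integrating it gives $-\int\theta_\zeta\bBox_\theta f\,\MA_v=\int\theta_\zeta\,\MA_v$.
Therefore
\begin{equation}
\label{Futaki}
\int_XS_{u,\eta}(\omega)\,\theta_\zeta\,\MA_v=\langle\mathfrak b(u,\eta),\zeta\rangle .
\end{equation}

\subsubsection{Special test configurations}

Let $\mathcal X$ be a $T$-equivariant special test configuration of $X$, polarized by $\mathcal L=-K_{\mathcal X/\mathbb A^1}$.
Let $\nu_{\mathcal X}$ be its Duistermaat--Heckman probability measure on $\mathfrak t^\vee\times\R\ni(x,t)$; its first marginal is $\nu_T$.
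If $\mathcal X$ is induced by $\mathrm{ord}_E$ for a prime divisor $E\subset X$, then $\nu_{\mathcal X}$ is the limit distribution of
\begin{equation}
\label{DH}
\big(\chi/k,\ \mathrm{ord}_E(\varsigma)/k-1\big).
\end{equation}
Here $\varsigma$ runs over a basis of weight vectors of $H^0(X,-kK_X)$ compatible with $\mathrm{ord}_E$, $\chi$ is the weight of $\varsigma$, and $1$ is the log discrepancy of $E$ (see \cite{BHJ, Fuj}).

\begin{prop}
\label{necessary}
Let $\lambda\in\Lambda(X)$ be finite.
Then there is $\eta\in\mathfrak t$ such that $\mathfrak b(u,\eta)=0$ and
\[ -\int t\,g_{u,\eta}(x)\,d\nu_{\mathcal X}\ge0 \]
for every $T$-equivariant special test configuration $\mathcal X$.
\end{prop}

\begin{proof}
The Killing field of a solution generates a compact torus.
After an automorphism we may assume that it lies in $T$, so that the solution has potential $\theta_\xi$ with $\xi\in\mathfrak t$.
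Put $\eta=\xi/(1-u)$.
The left hand side of \eqref{Futaki} is the $\mu$-Futaki invariant.
By \cite[Theorem B]{Ino1}, it does not depend on the metric and vanishes when a solution exists.
Thus $\mathfrak b(u,\eta)=0$.

By \cite[Theorem A]{Ino2}, which extends a theorem of Lahdili \cite{Lah} to singular test configurations, the $\mu$-Futaki invariant of $(\mathcal X,\mathcal L)$ is non-negative.
Rescaling the class to $c_1(L)$ with $L=-K_X$ replaces $\lambda$ by $2\pi\lambda$.
On the compactified test configuration we have $K_{\bar{\mathcal X}/\PP^1}=-\bar{\mathcal L}$.
So the invariant defined in \cite{Ino2}, divided by $2\pi$, is
\[ (\lambda-1)\,\frac{(\bar{\mathcal L}.e^{\bar{\mathcal L}})(e^L)-(L.e^L)(e^{\bar{\mathcal L}})}{(e^L)^2}-\lambda\,\frac{(e^{\bar{\mathcal L}})}{(e^L)} , \]
where the brackets are equivariant intersection numbers evaluated at $\xi$.
It is shown in \cite[Section 3]{Ino2} that, for an entire function $P$,
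\[ (P(L))=\frac{(L^n)}{n!}\int P^{(n)}(\langle x,\xi\rangle)\,d\nu_T,\qquad
(P(\bar{\mathcal L}))=\frac{(L^n)}{n!}\int t\,P^{(n+1)}(\langle x,\xi\rangle)\,d\nu_{\mathcal X}. \]
Taking $P(y)=e^y$ and $P(y)=ye^y$, the expression above becomes
\[ (\lambda-1)\int t\big(1+\langle x-m,\xi\rangle\big)v\,d\nu_{\mathcal X}-\lambda\int t\,v\,d\nu_{\mathcal X}=-\int t\,g_{u,\eta}\,d\nu_{\mathcal X}. \qedhere \]
\end{proof}

\subsection{Existence from weighted solitons}
\label{sec:existence}

Let $g$ be a positive smooth function on the moment polytope with $\int g\,d\nu_T=1$.
A \emph{$g$-soliton} is a $T$-invariant metric with $\Ric(\omega)-\omega=\ddbar\log g(\mu)$.

Fix an invariant metric $\omega_0$ with Ricci potential $h_0$.
For an invariant K\"ahler potential $\varphi$, put $\Omega_\varphi=e^{h_0-\varphi}\omega_0^n$.
The weighted energy and the weighted Ding functional are defined by
\[ d\mathcal E_g(\dot\varphi)=\int_X\dot\varphi\,\MA_g(\varphi),\quad \mathcal E_g(0)=0,\qquad \mathcal D_g(\varphi)=-\log\int_X\Omega_\varphi-\mathcal E_g(\varphi). \]
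A functional on invariant metrics is \emph{coercive} if it is invariant under $T$ and bounded below by $\epsilon\inf_{\tau\in T}J(\tau^*\omega_\varphi)-C$ for some $\epsilon,C>0$.
Here $J$ is Aubin's functional.
We use three known theorems.

\begin{thm}[Han--Li \cite{HLi}]
\label{HanLi}
If $X$ admits a $g$-soliton, then $\mathcal D_g$ is coercive.
\end{thm}

\begin{thm}[Di Nezza--Jubert--Lahdili \cite{DJL}, Han--Liu \cite{HLiu}]
\label{DJL}
Let $v,w$ be positive smooth weights with $v$ log-concave.
If the relative $(v,w)$-weighted Mabuchi functional is coercive, then it has a smooth critical point, that is, a $(v,w)$-extremal metric.
\end{thm}

For the third, suppose that $X$ is spherical under a connected reductive group $G$ with maximal torus $T$.
Let $\Delta^+$ be the closure of the set of $\chi/k$, where $\chi$ is a highest weight in $H^0(X,-kK_X)$.
Let $\nu^+$ be the limit distribution of these points, each counted with the dimension of its representation.
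The sum $\kappa$ of the roots of the unipotent radical of the stabilizer of the open Borel orbit is a point of $\Delta^+$.

\begin{thm}[Li--Li--Wang {\cite[Theorem 1.3]{LLW}}, after \cite{Del1} and \cite{HLi}]
\label{spherical}
Suppose that $g$ depends only on the restriction of weights to the connected centre of $G$.
If the barycentre of $g\nu^+$ minus $\kappa$ lies in the relative interior of the cone spanned by the spherical roots, then $X$ admits a $g$-soliton.
\end{thm}

The next proposition is an instance of the comparison between weighted cscK metrics and weighted solitons.
This comparison is due to Apostolov, Lahdili and Nitta \cite{ALN} for extremal metrics, and to Nakamura \cite{Nak} for more general weights.
We include the short proof in our normalization.

\begin{prop}
\label{sufficient}
Suppose that $\mathfrak b(u,\eta)=0$, that $g=g_{u,\eta}$ is positive on the moment polytope, and that $X$ admits a $g$-soliton.
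Then $\lambda\in\Lambda(X)$.
\end{prop}

\begin{proof}
Consider
\[ \mathcal M(\varphi)=\int_X\log\frac{\MA_v(\varphi)}{\Omega_\varphi}\,\MA_v(\varphi)-\mathcal E_g(\varphi). \]
The logarithm equals $-f$ up to a constant, and the variation of $\MA_v$ is $-\bBox_\theta\dot\varphi\,\MA_v$.
Hence
\[ d\mathcal M(\dot\varphi)=\int_X\dot\varphi\,(\bBox_\theta f+1)\,\MA_v-\int_X\dot\varphi\,\MA_g=-\int_X\dot\varphi\,S_{u,\eta}(\omega_\varphi)\,\MA_v . \]
The $v$-weighted scalar curvature is $v(\mu)(s+2\bBox\theta-|\dbar\theta|^2)$.
So $S_{u,\eta}$ is this curvature divided by $v(\mu)$, minus an affine function of $\mu$.
By \eqref{S} and \eqref{Futaki}, $S_{u,\eta}$ is $\MA_v$-orthogonal to all affine functions of $\mu$.
Thus $\mathcal M$ is the relative $(v,v)$-weighted Mabuchi functional, and it is $T$-invariant.

Jensen's inequality gives $\mathcal M\ge\mathcal D_g$, so $\mathcal M$ is coercive by Theorem \ref{HanLi}.
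Since $\log v$ is affine, Theorem \ref{DJL} gives a metric with $S_{u,\eta}=0$.
\end{proof}

\section{Construction of the gaps}

\subsection{Stability of the fibre bundles}

In this subsection $X=X_\bp$.
The group
\[ G=Z\times SO_5\times\prod_jSL_{d_j+1} \]
acts on $X$ with finite kernel, and its connected centre is $Z$.
Let $T$ be a maximal torus of $G$.
We do not distinguish $T$ from its image in $\Aut(X)$.

\subsubsection{The anticanonical ring}

Let $\mathcal H_c$ be the space of harmonic polynomials of degree $c$ in $z$.
It is the irreducible $SO_5$-module of highest weight $c\varpi$, where $\varpi$ is the highest weight of $\mathbb C^5$.
Its dimension is $c^3/3+O(c^2)$.

\begin{lem}
\label{data}
The manifold $X$ is Fano and $G$-spherical.
There are affine coordinates $(x,c)$ on $\Delta^+$, with $x$ the restriction of a weight to $Z$, in which
\[ \Delta^+=D,\qquad\nu^+=\nu[w_\bp],\qquad\kappa=(0,3). \]
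The spherical roots span the ray in the positive $c$-direction.
\end{lem}

\begin{proof}
The homogeneous coordinate ring of the quadric is $\bigoplus_{a,b,c\ge0}y_+^ay_-^b\mathcal H_c$.
In each degree the summands are pairwise non-isomorphic $\mathbb G_m\times SO_5$-modules, so this decomposition is compatible with $\mathrm{ord}_E$.
A non-zero harmonic polynomial is not divisible by $z\cdot z$.
Hence $y_+^ay_-^b\mathcal H_c$ vanishes to order exactly $a+b$ along $E$.

Let $H$ be the hyperplane class.
Then $-K_Y=5H-E$ is the restriction of $\mathcal O(4,1)$ under $Y\subset\PP^6\times\PP^1$, so it is very ample, and
\begin{equation}
\label{sectionsY}
H^0(Y,-kK_Y)=\bigoplus_{a+b+c=5k,\ a+b\ge k}y_+^ay_-^b\mathcal H_c .
\end{equation}
For the canonical linearization, the weight of a summand is $a-b$.
There is no shift, because the involution $y_+\leftrightarrow y_-$ makes the set of weights symmetric.
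The weights of $H^0(\PP^1,-kK_{\PP^1})$ are $-k,\dots,k$.
Consequently
\begin{equation}
\label{sectionsX}
H^0(X,-kK_X)=\bigoplus_{(\chi,c)}\mathcal H_c\otimes\bigotimes_jH^0\Big(\PP^{d_j},\mathcal O\big(k(d_j+1)+\langle p_j,\chi\rangle\big)\Big),
\end{equation}
where $(\chi,c)$ runs over $kD\cap\mathbb Z^4$ subject to $\chi_0+c\equiv k \bmod 2$, and $Z$ acts by $\chi$.

The bundle $-K_X$ is relatively very ample over $B$.
Its direct image is a sum of ample line bundles, since $\bp$ is a Fano list.
So $-K_X$ is ample.

The summands of \eqref{sectionsX} are irreducible and pairwise non-isomorphic, so $X$ is spherical.
Their highest weights are linear in $(k,\chi,c)$.
This identifies $\Delta^+$ with $D$, and counting dimensions gives $\nu^+=\nu[w_\bp]$.

The weight $\kappa$ is a sum of roots, so it is trivial on $Z$.
Its $SO_5$-component is the sum of the three positive roots which are not orthogonal to $\varpi$, namely $3\varpi$.
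Thus $\kappa=(0,3)$.

Finally, the cone of spherical roots is generated by the differences $\chi+\chi'-\chi''$ of highest weights such that the module with highest weight $\chi''$ occurs in the product of those with highest weights $\chi$ and $\chi'$ (see \cite{Tim}).
The degree and the $Z$-weight are additive under multiplication.
The product $\mathcal H_c\mathcal H_{c'}$ lies in $\bigoplus_{i\ge0}(y_+y_-)^i\mathcal H_{c+c'-2i}$, and terms with $i>0$ do occur.
So the cone is $\R_{\ge0}\varpi$.
\end{proof}

\subsubsection{The vector field is central}

\begin{lem}
\label{central}
The torus $T$ is maximal in $\Aut^0(X)$.
If $\nu[w_\bp]$ is nearly centred, then so is $\nu_T$, and the two measures have the same vector $\eta(u)\in\mathfrak z$.
\end{lem}

\begin{proof}
We have $\dim T=5+\dim B$.
By Blanchard's lemma, $\Aut^0(Y)$ embeds in the automorphism group of the quadric, which has rank $3$.
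So $\Aut^0(F)$ has rank at most $5$.
By the same lemma, any torus in $\Aut^0(X)$ acts on $B$, through a torus of dimension at most $\dim B$.
The identity component of the kernel acts faithfully on a general fibre, so it has dimension at most $5$.
Thus $T$ is maximal.

The measure $\nu_T$ is log-concave by \cite{Oko}.
Its marginal on $\mathfrak z^\vee$ is that of $\nu[w_\bp]$.
It is invariant under the Weyl group $W$ of $G$, and $\mathfrak t^W=\mathfrak z$.
Write $\mathfrak t=\mathfrak z\oplus\mathfrak t_1$ as a $W$-module.
The mean of $\nu_T$ vanishes on $\mathfrak t_1$, and the two summands are orthogonal for the covariance.
Hence $\delta(\nu_T)=\delta(\nu[w_\bp])$.
By the uniqueness in Lemma \ref{unique}, the vector $\eta(u)$ of $\nu_T$ is $W$-invariant.
So it lies in $\mathfrak z$, and it solves the equation for the marginal.
\end{proof}

\subsubsection{Proof of the criterion}

\begin{proof}[Proof of Theorem B]
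(1) By Lemma \ref{central}, the weight $g_u$ of $\nu_T$ is the weight $g_u(x)$ of $\nu[w_\bp]$.
By Lemma \ref{data}, the barycentre of $g_u\nu^+$ is $\kappa+(0,\beta(u))$.
Theorem \ref{spherical} gives a $g_u$-soliton, and Proposition \ref{sufficient} applies.

(2) Let $\tilde\PP$ be the blow-up of $\PP^6$ along $\{y_+=y_-=0\}$.
By \eqref{sectionsY}, the Rees construction for $\mathrm{ord}_E$ gives the test configuration
\[ \mathcal Y=\{z\cdot z=\tau^2y_+y_-\}\subset\tilde\PP\times\mathbb A^1_\tau \]
of $Y$.
Its central fibre is the blow-up of the cone $\{z\cdot z=0\}$ along a smooth subvariety of its smooth locus.
This fibre has canonical singularities, and its anticanonical class is $5H-E$ by adjunction.
So $\mathcal Y$ is special.
The twist
\[ \mathcal X=\mathcal P\times^Z(\mathcal Y\times\PP^1\times\PP^1) \]
has relatively ample anticanonical bundle, by the argument of Lemma \ref{data}.
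It is thus a $T$-equivariant special test configuration of $X$, induced by the divisor $\mathcal P\times^Z(E\times\PP^1\times\PP^1)$.

As sections of $-kK_X$, the elements of the summand $(\chi,c)$ of \eqref{sectionsX} vanish along this divisor to order $a+b-k=4k-c$.
By \eqref{DH}, the joint distribution of the $Z$-weight and $t$ under $\nu_{\mathcal X}$ is that of $(x,3-c)$ under $\nu[w_\bp]$.
Therefore
\[ -\int t\,g_u\,d\nu_{\mathcal X}=\beta(u)<0 . \]

Suppose that $\lambda\in\Lambda(X\times X')$.
Let $T'$ be a maximal torus of $\Aut^0(X')$, so that $T\times T'$ is maximal in $\Aut^0(X\times X')$.
Let $(\eta,\eta')$ be given by Proposition \ref{necessary}.
The equation $\mathfrak b=0$ for $\nu_T\otimes\nu_{T'}$ splits into the equations for the two factors, so $\eta=\eta(u)$.
The weight of the product is
\[ v(x)v'(x')\big(1+u\langle x-m,\eta\rangle+u\langle x'-m',\eta'\rangle\big), \]
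and its integral over $x'$ against $\nu_{T'}$ is $g_u(x)$.
Proposition \ref{necessary} applied to $\mathcal X\times X'$ now gives $\beta(u)\ge0$, a contradiction.
\end{proof}

\subsection{Gaussian weights}

It remains to find Fano lists for which $\beta$ has a prescribed sign.
We do this first for Gaussian weights.
For any $w$ with $\nu[w]$ nearly centred, we write
\[ \beta_w(u)=\int_D(c-3)\,g_u\,d\nu[w]. \]

\subsubsection{Approximation by Fano lists}

\begin{lem}
\label{approx}
Let $t_1,t_2\in\R$, and let $Q$ be a quadratic form on $\R^3$ such that $Q(x)-\frac12(|t_1|x_1^2+|t_2|x_2^2)$ is positive semidefinite.
Then $e^{t_1x_1+t_2x_2-Q(x)}$ is a uniform limit on $\Pi$ of weights $w_\bp$ of Fano lists.
\end{lem}

\begin{proof}
Let $\mathcal W$ be the closure in $C^0(\Pi)$ of the set of functions $\log w_\bp$.
It is closed under addition, since lists can be concatenated.
So it suffices to show that $\mathcal W$ contains $-\langle a,x\rangle^2$ for $a\in\R^3$, and $t(\pm x_i-x_i^2/2)$ for $t\ge0$.

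Let $p\in\mathbb Z^3$ be a lattice point nearest to $\sqrt d\,a$.
For large $d$, the list $((d,p),(d,-p))$ is Fano, and
\[ \log w_\bp=d\log\Big(1-\frac{\langle p,x\rangle^2}{(d+1)^2}\Big)\longrightarrow-\langle a,x\rangle^2 . \]
Next, let $e_i$ be the coordinate vector with $\langle e_i,x\rangle=x_i$.
The list $((d,\mp e_i),(d^2,\pm e_i))$ has
\[ \log w_\bp=d\log\Big(1\mp\frac{x_i}{d+1}\Big)+d^2\log\Big(1\pm\frac{x_i}{d^2+1}\Big)=\frac1d\Big(\pm x_i-\frac{x_i^2}2\Big)+O(d^{-2}). \]
Repeat this list $\lfloor td\rfloor$ times and let $d\to\infty$.
\end{proof}

\subsubsection{The threshold of stability}

For $a\ge0$, let $\pi_a$ be the probability measure proportional to $e^{-ax_0^2}c^3\,dx_0\,dc$ on $\{0\le c\le\min(4,5-|x_0|)\}$.
It is even in $x_0$.

\begin{lem}
\label{threshold}
There is $a_*>0$ such that $\pi_*=\pi_{a_*}$ satisfies
\[ \int(c-3)\,d\pi_*=\int(c-3)x_0\,d\pi_*=0,\qquad\gamma:=-\int(c-3)x_0^2\,d\pi_*>0 . \]
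\end{lem}

\begin{proof}
For $a=0$, the mean of $c$ is
\[ \int_0^4c^4(5-c)\,dc\Big/\int_0^4c^3(5-c)\,dc=\frac{80}{27}<3 . \]
For every $a$, the conditional mean of $c$ given $x_0$ is $\frac45\min(4,5-|x_0|)$.
So the mean of $c$ tends to $16/5>3$ as $a\to\infty$, and it equals $3$ for some $a_*>0$.
The second integral vanishes by parity.
The conditional mean is a non-increasing and non-constant function of $x_0^2$.
Hence its covariance with $x_0^2$, which is $-\gamma$, is negative.
\end{proof}

\subsubsection{Coupling with the projective lines}

For $q>0$ and $t\in\R$, let $\alpha$ be the probability measure on $[-1,1]$ proportional to $e^{ty-qy^2}dy$.
Suppose that $\alpha\otimes\alpha$ is nearly centred.
Denote its vector by $\hat\eta(u)$ and its weight by $\hat g_u(\hat x)$, where $\hat x=(x_1,x_2)$.
For a linear form $\ell(\hat x)$, a constant $C$ and a small parameter $r$, we put
\begin{equation}
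\label{model}
\log w_r=t(x_1+x_2)-q(x_1^2+x_2^2)-\big(a_*+\tfrac12Cr^2\big)x_0^2+r\,x_0\,\ell(\hat x).
\end{equation}

\begin{prop}
\label{coupling}
For small $r$, the weight $w_r$ is log-concave and $\nu[w_r]$ is nearly centred.
Uniformly in $u\in[0,1]$, we have
\[ \beta_{w_r}(u)=\frac{\gamma r^2}2\Big(C-\int\ell^2\,\hat g_u\,d(\alpha\otimes\alpha)\Big)+O(r^3). \]
\end{prop}

\begin{proof}
Since $a_*,q>0$, the function $\log w_r$ is concave for small $r$.
The marginal of $\nu[w_r]$ on $\Pi$ has density proportional to $w_r(x)\min(4,5-|x_0|)^4$, which is log-concave.
We have $\nu[w_0]=\pi_*\otimes\alpha\otimes\alpha$, and $x_0$ has mean zero under $\pi_*$.
So $\delta(\nu[w_0])=\delta(\alpha\otimes\alpha)$, and the first assertion follows by continuity.

Put $\varsigma^2=\int x_0^2\,d\pi_*$.
Since $\int x_0\,d\pi_*=0$, the normalizing constant of $\nu[w_r]$ has no term of order $r$.
Hence, for some constant $C_1$,
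\begin{equation}
\label{density}
\nu[w_r]=\Big(1+rx_0\ell+\frac{r^2}2x_0^2(\ell^2-C)+C_1r^2+O(r^3)\Big)\,\pi_*\otimes\alpha\otimes\alpha .
\end{equation}

We claim that the vector of $\nu[w_r]$ is $(0,\hat\eta(u))+O(r^2)$.
By \eqref{density}, the $\hat x$-marginal of $\nu[w_r]$ is $(1+O(r^2))\,\alpha\otimes\alpha$.
So the weight \eqref{weight} of $\nu[w_r]$ at the trial vector $(0,\hat\eta(u))$ is a function of $\hat x$ alone, and it equals $\hat g_u+O(r^2)$.
The $\hat x$-component of its barycentre is therefore $O(r^2)$.
The $x_0$-component is
\[ r\varsigma^2\int\ell\,\hat g_u\,d(\alpha\otimes\alpha)+O(r^2)=O(r^2), \]
because $\hat g_u\,\alpha\otimes\alpha$ has barycentre zero.
As $\partial_\eta\mathfrak b$ is invertible (Lemma \ref{unique}), the implicit function theorem shows that the vector is smooth in $(u,r)$ and proves the claim.

The first derivatives of $g_{u,\eta}$ with respect to $\eta$ at $(0,\hat\eta(u))$ are affine in $x_0$.
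So the weight of $\nu[w_r]$ has the form
\[ g_u(x)=\hat g_u(\hat x)+r^2\big(A_u(\hat x)+x_0B_u(\hat x)\big)+O(r^3) \]
with bounded functions $A_u$ and $B_u$.
Multiply by $c-3$ and integrate against \eqref{density}.
By Lemma \ref{threshold}, all terms of degree at most one in $x_0$ integrate to zero.
What remains is
\[ \frac{r^2}2\int(c-3)x_0^2\,d\pi_*\cdot\int(\ell^2-C)\,\hat g_u\,d(\alpha\otimes\alpha)+O(r^3). \]
This is the stated expression, since $\hat g_u\,\alpha\otimes\alpha$ has mass one.
\end{proof}

\subsubsection{Creating an inflection}

\begin{prop}
\label{gap}
Let $I\subset I'\subset(0,1)$ be intervals, with $I$ compact and $I'$ open.
There is a Fano list $\bp$ such that $\nu[w_\bp]$ is nearly centred, $g_u>0$ on $\Pi$ for all $u\in[0,1]$, and
\[ \beta<0\ \text{ on } I,\qquad\beta>0\ \text{ on }[0,1]\setminus I'. \]
\end{prop}

\begin{proof}
Choose $u_1,u_2\in I'$ with $I\subset(u_1,u_2)$.
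The polynomial $(u^2-u_1^2)(u^2-u_2^2)$ is negative on $I$ and positive on the compact set $[0,1]\setminus I'$.
We make $\beta$ close to a positive multiple of it.
The parameters are chosen in the order $q$, $\epsilon$, $r$, $\bp$.

\emph{The choice of $q$.}
Consider the probability measures proportional to $e^{sy-qy^2}dy$ on $[-1,1]$, for $s\in\R$.
Let $V(m)$ be the variance of the one whose mean is $m$.
This is an even analytic function,
\[ V(m)=V_0+V_2m^2+V_4m^4+O(m^6), \]
whose coefficients depend continuously on $q$.
For $q=0$ we have
\[ m=\coth s-\frac1s=\frac s3-\frac{s^3}{45}+\frac{2s^5}{945}+O(s^7),\qquad s=3m+\frac95m^3+O(m^5), \]
and so
\[ V=\frac{dm}{ds}=\frac13-\frac{s^2}{15}+\frac{2s^4}{189}+O(s^6)=\frac13-\frac35m^2+\frac{24}{175}m^4+O(m^6). \]
Fix $q>0$ so small that $-2<V_2<0$ and $V_4>0$.

\emph{The choice of $\epsilon$.}
For small $\epsilon>0$, choose $t=O(\epsilon)$ so that $\alpha$ has mean $\epsilon$.
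Then $|t|<2q$ and $\delta(\alpha\otimes\alpha)=O(\epsilon)$.
By Lemma \ref{unique} and symmetry, $\hat\eta(u)=(\eta,\eta)$ with $\eta=O(\epsilon)$.
In particular $\hat g_u>0$ on $[-1,1]^2$.
The corresponding mean is $(m,m)$, where
\[ m=\epsilon+(1-u)V_0\eta+O(\epsilon^2),\qquad m+uV(m)\eta=0 . \]
Hence $m=\epsilon u+O(\epsilon^2)$, uniformly in $u$.

Put
\[ \sigma=-V_2-3V_4\epsilon^2(u_1^2+u_2^2),\qquad C=V_0+3V_4\epsilon^4u_1^2u_2^2 . \]
For small $\epsilon$ we have $0<\sigma<2$.
So there is a linear form $\ell=b_1x_1+b_2x_2$ with $b_1^2+b_2^2=1$ and $(b_1+b_2)^2=\sigma$.
Under the tilt of $\alpha\otimes\alpha$ with mean $(m_1,m_2)$, the average of $\ell^2$ is
\[ \Phi(m_1,m_2)=b_1^2V(m_1)+b_2^2V(m_2)+(b_1m_1+b_2m_2)^2 . \]
On the diagonal this is $V(m)+\sigma m^2$.
By \eqref{intercept},
\begin{align*}
\int\ell^2\,\hat g_u\,d(\alpha\otimes\alpha)&=V(m)-mV'(m)-\sigma m^2\\
&=V_0-(V_2+\sigma)m^2-3V_4m^4+O(\epsilon^6).
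\end{align*}
Substituting $\sigma$, $C$ and $m$, we obtain
\[ C-\int\ell^2\,\hat g_u\,d(\alpha\otimes\alpha)=3V_4\,\epsilon^4\,(u^2-u_1^2)(u^2-u_2^2)+O(\epsilon^5). \]
Fix $\epsilon$ so small that all of the above holds, and that this function is negative on $I$ and positive on $[0,1]\setminus I'$.

\emph{The choice of $r$ and $\bp$.}
Define $w_r$ by \eqref{model}.
For small $r>0$, Proposition \ref{coupling} shows that $\beta_{w_r}$ has the same signs on these two compact sets.
By \eqref{continuity}, the weight $g_u$ of $\nu[w_r]$ is positive on $[0,1]\times\Pi$.
Since $|t|<2q$ and $a_*>0$, the function $w_r$ satisfies the hypothesis of Lemma \ref{approx} for small $r$.
Fix such an $r$, and approximate $w_r$ uniformly by weights $w_\bp$.
These are log-concave, so \eqref{continuity} applies, and a sufficiently close $w_\bp$ has all the required properties.
\end{proof}

\subsection{Proof of Theorem A}

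Identify $[-\infty,1]$ with $[0,1]$ by the coordinate $u$, so that $K\subset U\subset(0,1)$.
If $K$ is empty, take $X=\PP^1$.
Otherwise, choose finitely many compact intervals $I_i$ covering $K$, and open intervals $I_i'$ with $I_i\subset I_i'\subset U$.
Let $\bp_i$ be the list given by Proposition \ref{gap} for $I_i\subset I_i'$, and put
\[ X=\prod_iX_{\bp_i}. \]

If $u\notin U$, then $\lambda\in\Lambda(X_{\bp_i})$ for every $i$, by Theorem B (1).
The left hand side of \eqref{mucscK} is additive on products, and a product of extremal metrics is extremal.
So $\lambda\in\Lambda(X)$.
This includes $u=0$ and $u=1$, which give the K\"ahler--Ricci soliton and the extremal metric.

If $u\in K$, then $u\in I_i$ for some $i$.
Theorem B (2), with $X'$ the product of the other factors, shows that $\lambda\notin\Lambda(X)$.
\qed

\end{document}
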